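\documentclass[twocolumn,floatfix,aps,pra]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Half-width quantum kernel-based binary classifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kernel-based quantum classifiers obtain a classification score by interfering training data with test data, and their use on near-term hardware depends on how few qubits they need. For data with $N$ features, the smallest version of the compact Hadamard classifier uses $\lceil\log_2N\rceil+1$ qubits. We present a classifier that uses $\lceil\frac12\log_2(N+1)\rceil+1$. Its single-qubit expectation value is exactly proportional to the same score, for every training set and every test point, and it needs at most eight times as many shots. This overhead tends to one exponentially fast as further qubits are added. For nonnegative features and balanced class weights, two further qubits reproduce the output distribution of the compact classifier exactly. Among circuits that load the test data and the training data once each and independently, the qubit count is optimal to within one for all $N$, and exactly optimal for infinitely many $N$. The gate counts are optimal up to logarithmic factors. These results use a fixed, randomly chosen encoding. We also give a deterministic encoding, computable in nearly linear time, that needs $\frac12\log_2N+O((\log\log N)^4)$ qubits with vanishing shot overhead. Finally, we prove that mixedness, coherence and entanglement are each necessary for halving the number of qubits.
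\end{abstract}
\maketitle

\section{Introduction}

Noisy quantum processors run only small circuits reliably~\cite{preskill}. An algorithm intended for them should therefore be judged by the number of qubits it occupies, which we call its width, together with its gate count and the number of shots it needs.

Kernel methods suit such devices because a quantum circuit can compare two long vectors in a short register~\cite{havlicek,killoran}. The Hadamard-test classifier (HTC) does this by interfering amplitude-encoded training and test data~\cite{htc,tailored}. Blank \emph{et al.}~\cite{chc} removed two of its qubits by storing the two classes in the real and imaginary parts of the amplitudes. They also noted that classical sampling can replace the index register of the resulting compact Hadamard classifier (CHC), which leaves $\lceil\log_2N\rceil+1$ qubits for $N$ features. Later work has simplified the state preparation~\cite{mitsuda}, removed the label qubit in another way and added amplitude estimation~\cite{leepark}, and replaced the training set by centroids~\cite{centroid}. All of these circuits keep a data register of about $\log_2N$ qubits.

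A density matrix on $q$ qubits has $4^q-1$ real parameters, so half as many qubits might suffice. Two results in quantum communication point in this direction. Iwama \emph{et al.}~\cite{iwama} obtain the sign of an inner product from the Bloch vector of $\lceil\frac12\log_2(N+1)\rceil$ qubits, but their signal decays polynomially in $N$. Winter~\cite{winter} showed with a random code that $\frac12\log_2N+O(\log(1/\lambda))$ qubits reproduce the fidelity between two $N$-dimensional states up to an additive error $\lambda$; Ref.~\cite{lalonde} has a related saving for equality testing. In a classifier, an additive error can move the decision boundary, and no number of shots corrects it.

In this work, we halve the width with no additive error and with a signal that does not decay with $N$. The test point is written into a matrix, and one randomly chosen column is loaded in each shot. The training set is represented by a dual matrix, chosen so that the score is reproduced exactly. One qubit more than in Ref.~\cite{iwama} is enough, and we show that this qubit is needed in general. The geometric input is a subspace of matrices whose singular values are well spread. The existence of such subspaces is classical~\cite{flm,szarek,hlw}, and we give a short estimate with the constants that the qubit count requires. The dual matrix is an analogue of the Kashin representation of a vector~\cite{lyubarskii}.

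We then remove the randomness from the encoding. This calls for an explicit subspace of nearly full dimension in which every state is nearly maximally entangled. To our knowledge only random constructions were available in this regime~\cite{hlw,bfss}; the explicit subspaces of Refs.~\cite{brannan,derksen} were designed for other parameters. Our construction builds on the alternation of unbiased bases and extractors due to Indyk~\cite{indyk} and to Fawzi, Hayden and Sen~\cite{fhs}. Their method makes a measurement outcome uniform, whereas we need a whole reduced density matrix to be maximally mixed.

Section~\ref{sec:prelim} reviews the existing classifiers and fixes the circuit model. Section~\ref{sec:main} constructs the new classifier, proves that its width is optimal, and gives the explicit encoding. Section~\ref{sec:resource} identifies the resources on which the saving depends, and Sec.~\ref{sec:conclusion} lists limitations and open problems.

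\section{Quantum kernel-based classifier}
\label{sec:prelim}

\subsection{Binary classification}

A training set consists of unit vectors $x_0,\dots,x_{M-1}\in\R^N$, labels $y_j=\pm1$, and weights $a_j\ge0$ that sum to one. A unit test vector $x$ receives as its label the sign of the score
\begin{equation}
\label{eq:score}
f(x)=\sum_ja_jy_j\ip{x_j}{x}=\ip{w}{x},\quad w=\sum_ja_jy_jx_j .
\end{equation}
We have $\|w\|\le1$, and every unit vector $w$ arises from the training set $\{(w,+1),(-w,-1)\}$. Any imbalance between the classes enters only through $w$.

Throughout, $N\ge4$ and logarithms are to base two. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the trace, Frobenius and operator norms of a matrix, and $|A|$ for the dimension of a register $A$.

\subsection{Hadamard-type classifiers}

The HTC, the CHC and the simplified Hadamard classifier of Ref.~\cite{leepark} place the test point on one branch of an ancilla qubit and the training data on the other. A Hadamard gate and a measurement then give an outcome $\pm1$ with mean $f(x)$. The two loading operations act on different branches, so the test point may always be loaded first.

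These circuits are examples of what we call a \emph{single-pass classifier}. One shot starts from $q$ qubits in $\ket{0\cdots0}$ and has two stages. The \emph{test stage} applies a circuit that depends on $x$ but not on the training set. The \emph{model stage} applies a circuit that depends on the training set but not on $x$, and measures $\sigma_z$ on one qubit. Each stage may choose its circuit by classical sampling, independently of the other. Everything passed between the stages is counted in $q$.

Some such restriction is needed for the width to be meaningful. A gate that depends on both inputs could rotate one qubit by a precomputed angle. With randomness shared between the stages, a constant number of classical bits would suffice~\cite{regev}.

The mean outcome of a single-pass classifier is $\Tr\rho_xO_w$, where $\rho_x$ is the average state after the test stage and $\|O_w\|_\infty\le1$. We say that the classifier has \emph{visibility} $\gamma>0$ if, for every training set, there is a gain $g_w\ge\gamma$ such that
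\begin{equation}
\label{eq:visibility}
\Tr\rho_xO_w=g_wf(x)\quad\text{for all unit }x.
\end{equation}
The decision boundary is then exactly that of Eq.~(\ref{eq:score}). By Hoeffding's inequality, the majority of $T$ shots is wrong with probability at most $\exp[-Tg_w^2f(x)^2/2]$. The CHC has $g_w=1$, so visibility $\gamma$ gives the same guarantee with at most $\gamma^{-2}$ times as many shots.

\section{Half-width classifier}
\label{sec:main}

\subsection{Interference circuit for matrices}
\label{sec:circuit}

We first extend the Hadamard test from vectors to matrices. Let $k\le m$, with $m$ a power of two, and let $X,W\in\C^{m\times k}$ satisfy $\|X\|_2=1$ and $\|W\|_\infty\le1$. The circuit has one ancilla and a data register of $\log m$ qubits. The $k$ columns are labelled by distinct basis states $\ket c$ of the data register.

The test stage draws a column $c$ with probability $p_c=\frac12\left(1/k+\|X\ket c\|^2\right)$ and prepares
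\begin{equation}
\label{eq:state}
\ket{\psi_c}=\frac{1}{\sqrt{2p_c}}\left(\frac{1}{\sqrt k}\ket0\ket c+\ket1X\ket c\right).
\end{equation}
For the model stage, take a singular value decomposition $W=P\,\mathrm{diag}(\cos\theta_i)\,Q^\dagger$, with $P$ an $m\times k$ isometry and $Q$ unitary. Then $W=(V_++V_-)/2$ for the isometries $V_\pm=P\,\mathrm{diag}(e^{\pm i\theta_i})\,Q^\dagger$. The model stage tosses a fair coin and, controlled on the ancilla being $\ket0$, applies a unitary that extends $V_+$ or $V_-$. It does not need to know $c$. It then applies a Hadamard gate to the ancilla and measures it.

Given $c$ and the coin, the mean outcome is $\re\bra cV_\pm^\dagger X\ket c/(p_c\sqrt k)$. Averaging over both gives
\begin{equation}
\label{eq:interference}
\langle\sigma_z\rangle=\frac{1}{\sqrt k}\re\Tr W^\dagger X .
\end{equation}
A circuit of $1+\log m$ qubits thus involves all $2mk$ real parameters of $X$. The price is the factor $1/\sqrt k$, which we must now recover.

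\subsection{Matrix amplitude encoding}
\label{sec:encoding}

A \emph{matrix amplitude encoding} is a real-linear map $F:\R^N\to\C^{m\times k}$ with $\|F(x)\|_2=\|x\|$. Its \emph{flatness} is
\begin{equation}
\gamma(F)=\min_{\|x\|=1}\frac{\|F(x)\|_1}{\sqrt k}\le1 .
\end{equation}
The flatness is close to one when the singular values of every $F(x)$ are nearly equal.

Fix $w$ and a number $g\ge0$ with $g\|w\|\le\gamma(F)$. On the range of $F$, the real-linear functional $F(x)\mapsto\sqrt k\,g\ip wx$ obeys
\[
|\sqrt k\,g\ip wx|\le\sqrt k\,\gamma(F)\|x\|\le\|F(x)\|_1 .
\]
By the Hahn--Banach theorem it extends to all of $\C^{m\times k}$ with the same bound. The dual of the trace norm is the operator norm, so there is a matrix $W$ with
\begin{equation}
\label{eq:dual}
\|W\|_\infty\le1,\qquad\re\Tr W^\dagger F(x)=\sqrt k\,g\ip wx
\end{equation}
for all $x\in\R^N$. This is a semidefinite program with $N$ linear constraints, solved once per training set. Setting $X=F(x)$ in Eq.~(\ref{eq:interference}) gives
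\begin{equation}
\label{eq:exact}
\langle\sigma_z\rangle=g\,f(x)
\end{equation}
for any chosen gain $g\le\gamma(F)/\|w\|$. Imperfect flatness therefore limits the gain but causes no bias. In general $W$ is not proportional to $F(w)$. It has a component orthogonal to the range of $F$, which lowers its operator norm without affecting any test point.

It remains to find a flat encoding. Regard $\C^{m\times k}$ as $\R^D$, with $D=2mk>N+1$ and inner product $\re\Tr\Gamma^\dagger X$. For $\gamma>0$ let
\[
\mathcal T=\{X:\|X\|_2=1,\ \|X\|_1\le\gamma\sqrt k\}.
\]
If an $N$-dimensional subspace misses $\mathcal T$, any isometry onto it has flatness at least $\gamma$. We may assume that $\mathcal T$ is not empty.

We use Gordon's inequality~\cite{gordon}, in the form given in Ref.~\cite{chandrasekaran}. For a closed subset $\mathcal T$ of the unit sphere of $\R^D$ and a $\nu\times D$ matrix $\mathsf G$ of independent standard Gaussians,
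\begin{equation}
\label{eq:gordon}
\E\min_{X\in\mathcal T}\|\mathsf GX\|\ge\frac{\nu}{\sqrt{\nu+1}}-\omega .
\end{equation}
Here $\omega=\E\max_{X\in\mathcal T}\re\Tr\Gamma^\dagger X$, and $\Gamma$ is a standard Gaussian vector in $\R^D$.

To bound $\omega$, write $X=V|X|$ with $V$ an isometry and $|X|=(X^\dagger X)^{1/2}$. For $X\in\mathcal T$, two applications of the Cauchy--Schwarz inequality give
\begin{align*}
|\Tr\Gamma^\dagger X|^2&=\big|\Tr(\Gamma|X|^{1/2})^\dagger(V|X|^{1/2})\big|^2\\
&\le\Tr(|X|\Gamma^\dagger\Gamma)\,\|X\|_1\le\gamma\sqrt k\,\|\Gamma^\dagger\Gamma\|_2 .
\end{align*}
The entries of $\Gamma$ are complex Gaussians with $\E|\Gamma_{ij}|^2=2$. Each diagonal entry of $\Gamma^\dagger\Gamma$ has second moment $4m(m+1)$, and each off-diagonal entry has second absolute moment $4m$. Hence $\E\|\Gamma^\dagger\Gamma\|_2^2=4mk(m+k)$, and Jensen's inequality gives
\begin{equation}
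\omega^2\le\gamma D\sqrt{1+k/m}.
\end{equation}
Now take $\nu=D-N$ and
\begin{equation}
\label{eq:flat}
\gamma=\frac{1-(N+1)/(2mk)}{\sqrt{1+k/m}} .
\end{equation}
Then $\omega\le\sqrt{\nu-1}<\nu/\sqrt{\nu+1}$, so the right-hand side of Eq.~(\ref{eq:gordon}) is positive. Some $\mathsf G$ therefore has a kernel that misses $\mathcal T$, and this kernel has dimension at least $N$. An encoding with flatness at least (\ref{eq:flat}) exists.

A random choice does almost as well. If $\gamma$ is reduced by a factor $(1-\eta)^2$, the right-hand side of Eq.~(\ref{eq:gordon}) exceeds $\eta\sqrt{\nu-1}$. The minimum on the left is a $1$-Lipschitz function of $\mathsf G$. By Gaussian concentration, a uniformly random $N$-dimensional subspace then meets $\mathcal T$ with probability at most $e^{-\eta^2(\nu-1)/2}$. The encoding is chosen once, before any data are seen.

\subsection{Half-width quantum binary classifier}
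\label{sec:hwc}

Define
\begin{equation}
q_0=\left\lceil\tfrac12\log(N+1)\right\rceil .
\end{equation}
For an integer $r\ge1$, choose $k=2^{q_0}$ and $m=2^{q_0+r-1}$. The circuit has $q_0+r$ qubits. Since $(N+1)/(2mk)\le2^{-r}$ and $k/m=2^{1-r}$, the flatness (\ref{eq:flat}) is at least
\begin{equation}
\label{eq:gammar}
\gamma_r=\frac{1-2^{-r}}{\sqrt{1+2^{1-r}}}\ge1-2^{1-r}.
\end{equation}
We call this circuit the half-width classifier (HWC).

The test stage prepares a pure state of dimension $2m$, which takes $O(m)$ two-qubit gates. An $m\times k$ isometry takes $O(mk)$ two-qubit gates. Neither needs extra qubits~\cite{iten}, and the control on the ancilla costs a constant factor. We have shown the following.

\begin{result}
\label{res:main}
For every $N$ and $r\ge1$ there is a single-pass classifier on $q_0+r$ qubits with the following property. For every training set with $w\neq0$ and every chosen gain $0<g\le\gamma_r/\|w\|$, its mean outcome is exactly $g\,f(x)$ for all unit $x$. In particular it has visibility $\gamma_r$. Each shot uses $O(2^r\sqrt N)$ gates in the test stage and $O(2^rN)$ gates in the model stage.
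\end{result}

The first three values are $\gamma_1=1/\sqrt8$, $\gamma_2=\sqrt{3/8}$ and $\gamma_3=7/\sqrt{80}$. They correspond to at most $8$, $8/3$ and $80/49$ times the shots of the CHC. For fixed $r$ the total gate count has the same order as that of the smallest CHC, while the part that must be recompiled for each test point drops from $O(N)$ to $O(\sqrt N)$.

Often there is no shot overhead at all. If $\|w\|\le\gamma_r$, we may choose $g=1$. A random sign is determined by its mean, so the HWC and the CHC then have the same output distribution for every test point. By Eq.~(\ref{eq:gammar}), this holds once $r\ge\log[2/(1-\|w\|)]$, and $\|w\|<1$ unless all vectors $y_jx_j$ of positive weight coincide.

For example, suppose that the features are nonnegative and each class has total weight $1/2$. Then $w=(\mu_+-\mu_-)/2$, where the class means satisfy $\|\mu_\pm\|\le1$ and $\ip{\mu_+}{\mu_-}\ge0$. Hence $\|w\|\le1/\sqrt2<\gamma_3$, and $r=3$ suffices. Table~\ref{tab:width} compares the widths.

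\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{rcccc}
$N$ & CHC & HWC, $r=1$ & HWC, $r=3$ & Bound $q_0$\\ \hline
$13$ & 5 & 3 & 5 & 2\\
$784$ & 11 & 6 & 8 & 5\\
$10^6$ & 21 & 11 & 13 & 10\\
$10^9$ & 31 & 16 & 18 & 15
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:width}Number of qubits of the smallest CHC~\cite{chc} and of the HWC, with the lower bound of Result~\ref{res:optimal}. The entries are values of the formulas in the text.}
\end{table}

\subsection{Smallest quantum binary classifier}
\label{sec:smallest}

We now show that the width cannot be reduced further. The first step is a dimension count of the kind used in Ref.~\cite{iwama}. Assume only that a single-pass classifier \emph{gets the sign right}, meaning that $\Tr\rho_xO_w$ has the sign of $\ip wx$ whenever $\ip wx\ne0$.

Let $e_1,\dots,e_N$ be the standard basis and set $Y_i=\rho_{e_i}-\rho_{-e_i}$. Suppose that $\sum_i\alpha_iY_i=0$ for a nonzero real vector $\alpha$. Choose $w\in\{\pm1/\sqrt N\}^N$ with $\alpha_iw_i\ge0$ for all $i$. Each $\Tr Y_iO_w$ has the sign of $w_i$, so $\sum_i\alpha_i\Tr Y_iO_w>0$, a contradiction. The $Y_i$ are thus linearly independent traceless Hermitian matrices. This forces $N\le4^q-1$, that is, $q\ge q_0$.

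The remaining qubit is needed in general. Let $N=d^2-1$ with $d=2^{q_0}$, and consider a classifier on $q_0$ qubits with visibility $\gamma$. The affine map $\rho\mapsto(\Tr\rho O_{e_i}/g_{e_i})_{i=1}^N$ takes Hermitian matrices of unit trace to $\R^N$, and it sends $\rho_x$ to $x$. It is therefore onto. Both spaces have dimension $N$, so it is a bijection. Consequently
\[
\rho_x=\rho_0+L(x),
\]
where $\rho_0$ has unit trace and $L$ is a linear bijection from $\R^N$ to the traceless Hermitian matrices.

Let $\ket u$ be an eigenvector of $\rho_0$ with eigenvalue at most $1/d$, and let $\ket v$ be a unit vector orthogonal to it. There is a unit $x$ with $L(x)=\beta(\ket u\bra u-\ket v\bra v)$ and $\beta>0$. Positivity of $\rho_{-x}$ gives $\beta\le1/d$. Taking $w=x$, we find
\[
\gamma\le\tfrac12\Tr(\rho_x-\rho_{-x})O_x\le\|L(x)\|_1\le2/d .
\]

\begin{result}
\label{res:optimal}
A single-pass classifier that gets the sign right has at least $q_0$ qubits. If $N+1$ is a power of four, a classifier on $q_0$ qubits has visibility at most $2/\sqrt{N+1}$. For every such $N\ge63$, the minimum width at visibility $1/\sqrt8$ is therefore exactly $q_0+1$.
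\end{result}

\subsection{Explicit encoding}
\label{sec:explicit}

A random encoding is a dense matrix, and applying it to a test point takes $O(2^rN^2)$ classical operations. We now construct a deterministic encoding that is fast to apply.

Let $n=\lceil\log N\rceil$ and regard $x$ as a state of $n$ qubits. Split these into registers $A$ and $B$ with $n_A\le n_B$ qubits. Any state can be written as $\ket\psi=\sum_c\ket c_A\otimes X\ket c$ for an $|B|\times|A|$ matrix $X$. Let $\dist(\psi)$ be its Euclidean distance to the nearest maximally entangled state. If $\lambda_i$ are the eigenvalues of the reduced state $\rho_A$, then
\begin{align}
\dist(\psi)^2&=2-\frac{2\|X\|_1}{\sqrt{|A|}}=\sum_i\big(\sqrt{\lambda_i}-|A|^{-1/2}\big)^2\nonumber\\
&\le\big\|\rho_A-I/|A|\big\|_1 .\label{eq:dist}
\end{align}
Flatness thus amounts to making $\rho_A$ nearly maximally mixed for every input.

We start with $A$ empty and enlarge it in rounds. Each round moves a block of qubits from $B$ to $A$ and applies a Pauli one-time pad~\cite{pad} to that block. The key of the pad is extracted coherently from what remains of $B$, so it takes up no new qubits. The reason that such a key exists is the uncertainty principle with quantum memory~\cite{memory}. We derive the form that we need below.

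Two published tools are used. The first is a family of mutually unbiased bases~\cite{wootters}. On $b$ qubits there are $2^b$ unitaries $U_t=H^{\otimes b}\Lambda_t$ with
\begin{equation}
\label{eq:mub}
|\bra zU_tU_{t'}^\dagger\ket{z'}|=2^{-b/2}\qquad(t\ne t').
\end{equation}
Here $\Lambda_t\ket z=i^{z^TM_tz}\ket z$, where $M_t$ is the binary matrix of the form $(z,z')\mapsto\operatorname{tr}(tzz')$ on $\mathbb F_{2^b}$ and the exponent is evaluated modulo four.

The second is the quantum-proof extractor of De, Portmann, Vidick and Renner~\cite[Sec.~5]{dpvr}. There is a constant $\kappa\ge0$ with the following property. For input length $b$, output length $\mu\ge2$ and error $\delta$, there is a polynomial-time function $\Ext(z,u)$ whose seed $u$ has $O(\log^2(b/\delta)\log\mu)$ bits. If a state $\rho_{ZC}$ is classical on $Z$ and
\begin{equation}
\label{eq:threshold}
H_{\min}(Z|C)\ge\mu+4\log(1/\delta)+\kappa,
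\end{equation}
then the key $K=\Ext(Z,u)$ satisfies, for uniform $u$,
\begin{equation}
\label{eq:ext}
\E_u\big\|\rho^u_{KC}-I/|K|\otimes\rho_C\big\|_1\le2\delta .
\end{equation}
By the definition of the min-entropy, $\rho_{ZC}\le\beta I$ implies $H_{\min}(Z|C)\ge-\log(\beta|C|)$.

\paragraph*{One round.}
Fix $\delta=2^{-\ell}$ for an integer $\ell\ge1$. A round is performed whenever the gap $\Delta=n_B-n_A$ is at least
\[
\Delta_*=10(5\ell+\kappa+1).
\]
Let $s=\lfloor\Delta/10\rfloor$. Split $B$ into a block $S$ of $s$ qubits and the remainder $B'$, and put $C=AS$. The round has a seed $(t,u)$, where $t$ ranges over $2^\ell$ of the bases on $B'$. There are enough bases, since $B'$ has at least $0.9\Delta\ge\ell$ qubits. The round applies
\begin{equation}
\label{eq:round}
U_{t,u}=\Big(\sum_zP_{\Ext(z,u)}\otimes\ket z\bra z_{B'}\Big)\,(I_C\otimes U_t),
\end{equation}
where the extractor outputs $2s$ bits, which select one of the $4^s$ Pauli operators $P$ on $S$. Afterwards $C$ and $B'$ take over the roles of $A$ and $B$.

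We first analyze the round on a state $\ket\phi$ that is maximally entangled between $A$ and $B$. Averaging over the Pauli operators gives
\begin{equation}
\label{eq:twirl}
4^{-s}\sum_PP\rho_CP=\rho_A\otimes I/|S|=I/|C| .
\end{equation}
Keeping only the term $P=I$ shows that $\rho_C\le2^{s-n_A}I$, and so $\Tr\rho_C^2\le2^{s-n_A}$.

Define the vectors $\ket{v^t_z}=(I_C\otimes\bra zU_t)\ket\phi$ in $C$. For each $t$ they satisfy $\sum_z\ket{v^t_z}\bra{v^t_z}=\rho_C$. Set
\[
\tau=2^{\ell+s-n/2},\qquad\mathcal H_t=\{z:\|v^t_z\|^2>\tau\},
\]
and let $h_t=\sum_{z\in\mathcal H_t}\|v^t_z\|^2$. The set $\mathcal H_t$ has at most $h_t/\tau$ elements.

We claim that $h_t$ is small for most $t$. The vectors $\ket{\phi_t}=\sum_{z\in\mathcal H_t}\ket{v^t_z}\otimes U_t^\dagger\ket z$ obey $\langle\phi|\phi_t\rangle=\|\phi_t\|^2=h_t$. For $t\ne t'$, Eq.~(\ref{eq:mub}) and the Cauchy--Schwarz inequality give
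\begin{align*}
|\langle\phi_t|\phi_{t'}\rangle|
&\le\frac{\sqrt{h_th_{t'}}}{\tau\sqrt{|B'|}}\Big(\sum_{z,z'}|\langle v^t_z|v^{t'}_{z'}\rangle|^2\Big)^{1/2}\\
&=\frac{\sqrt{h_th_{t'}}}{\tau}\sqrt{\frac{\Tr\rho_C^2}{|B'|}}\le\delta\sqrt{h_th_{t'}} .
\end{align*}
With $h=\sum_th_t$, it follows that
\[
h^2\le\Big\|\sum_t\phi_t\Big\|^2\le h+\delta\Big(\sum_t\sqrt{h_t}\Big)^2\le h+\delta2^\ell h=2h .
\]
Hence $h\le2$, and
\begin{equation}
\label{eq:heavy}
\E_th_t\le2\delta .
\end{equation}

Next consider the state $\rho^t=\sum_z\ket z\bra z\otimes\ket{v^t_z}\bra{v^t_z}$ on $ZC$. Delete its terms with $z\in\mathcal H_t$ and add $h_t2^{-n}I$. The result is a normalized state $\tilde\rho^t$, classical on $Z$, with $\|\rho^t-\tilde\rho^t\|_1\le2h_t$. Since $\tau\ge2^{-n}$, it satisfies $\tilde\rho^t\le2\tau I$. Its min-entropy is therefore at least
\[
-\log(2\tau|C|)=\frac\Delta2-2s-\ell-1\ge2s+4\ell+\kappa,
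\]
where we used $s\le\Delta/10$ and $\Delta\ge\Delta_*$. This is the condition (\ref{eq:threshold}), so Eq.~(\ref{eq:ext}) applies to $\tilde\rho^t$. Replacing $\tilde\rho^t$ by $\rho^t$ changes each of the two terms in Eq.~(\ref{eq:ext}) by at most $2h_t$. With Eq.~(\ref{eq:heavy}) we obtain
\begin{equation}
\label{eq:key}
\E_{t,u}\big\|\rho^{t,u}_{KC}-I/|K|\otimes\rho_C\big\|_1\le2\delta+4\E_th_t\le10\delta .
\end{equation}

Finally, consider the channel that reads $K$, applies $P_K$ to $S$, and discards $K$. It maps $\rho^{t,u}_{KC}$ to the reduced state of $U_{t,u}\ket\phi$ on $C$. By Eq.~(\ref{eq:twirl}), it maps $I/|K|\otimes\rho_C$ to $I/|C|$. Channels do not increase the trace distance, so Eqs.~(\ref{eq:dist}) and (\ref{eq:key}) give
\begin{equation}
\label{eq:oneround}
\E_{t,u}\dist(U_{t,u}\phi)^2\le10\delta ,
\end{equation}
where the distance refers to the new cut between $C$ and $B'$.

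\paragraph*{All rounds.}
Each round replaces $\Delta$ by $\Delta-2s$, which lies between $0.8\Delta$ and $0.9\Delta$. The process starts at $\Delta=n$ and stops when $\Delta<\Delta_*$. It therefore has at most $R=\lceil\log_{10/9}n\rceil$ rounds and ends with $n_B<(n+\Delta_*)/2$. The rounds use independent seeds. Let $\sigma\in\Sigma$ be the list of all seeds and $U_\sigma$ the product of the round unitaries.

Initially $A$ is empty, so every input has distance zero. If $\psi$ is the state before a round and $\phi$ is a nearest maximally entangled state, then
\[
\dist(U_{t,u}\psi)\le\dist(\psi)+\dist(U_{t,u}\phi).
\]
The state $\phi$ depends only on the earlier seeds, so Eq.~(\ref{eq:oneround}) applies to it. By Minkowski's inequality, each round increases the root mean square distance by at most $\sqrt{10\delta}$. Given $0<\epsilon<1$, choose $\ell=\lceil\log(5R^2/\epsilon)\rceil$. Then every unit vector $x\in\C^{2^n}$ satisfies
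\begin{equation}
\label{eq:allrounds}
\E_\sigma\dist(U_\sigma x)^2\le10R^2\delta\le2\epsilon .
\end{equation}

Let $X_\sigma(x)$ be the $|B|\times|A|$ matrix of $U_\sigma x$, and define
\begin{equation}
\label{eq:explicit}
F(x)=|\Sigma|^{-1/2}\bigoplus_{\sigma\in\Sigma}X_\sigma(x).
\end{equation}
This is a matrix amplitude encoding with $m=|\Sigma||B|$ and $k=|\Sigma||A|$. It contains every seed, so it involves no random choice. By Eqs.~(\ref{eq:dist}) and (\ref{eq:allrounds}),
\[
\frac{\|F(x)\|_1}{\sqrt k}=\E_\sigma\frac{\|X_\sigma(x)\|_1}{\sqrt{|A|}}\ge1-\epsilon .
\]
The classifier of Secs.~\ref{sec:circuit} and \ref{sec:encoding} now has $1+n_B+\log|\Sigma|$ qubits. Here $\Delta_*=O(\log(n/\epsilon))$ and $\log|\Sigma|=O(\log^2n\,\log^2(n/\epsilon))$.

Label the column $(\sigma,c)$ by the basis state $\ket\sigma\ket c$. In the test stage the seed $\sigma$ is then uniformly distributed, and one shot needs only the block $X_\sigma(x)$. Each round consists of a diagonal matrix, a Walsh--Hadamard transform and a permutation with phases, so this block can be computed in nearly linear time.

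\begin{result}
\label{res:explicit}
For every $0<\epsilon<1$, the deterministic encoding (\ref{eq:explicit}) gives a single-pass classifier with visibility $1-\epsilon$ on
\[
\frac n2+O\big(\log^2n\,\log^2(n/\epsilon)\big)
\]
qubits, where $n=\lceil\log N\rceil$. The state to be loaded in one shot is computed with $N\operatorname{poly}(\log(N/\epsilon))$ classical operations. For $\epsilon=1/n$, the width is $\frac12\log N+O((\log\log N)^4)$.
\end{result}

Equation~(\ref{eq:allrounds}) may be useful beyond classification. It gives an explicit quantum extractor in the sense of Ref.~\cite{bfss} that works for every input state, outputs $n/2-O(\log(n/\epsilon))$ qubits, and has a polylogarithmic seed. Reference~\cite{bfss} obtains a shorter seed with random unitaries, and shows that spectral constructions such as two-designs need a seed of length $\Omega(n)$ here.

\subsection{Connection to quantum feature mapping}

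Let $\ket{\Phi(x)}$ be an $n$-qubit feature state, and take the kernel $\re\langle\Phi(x')|\Phi(x)\rangle$. Equation~(\ref{eq:allrounds}) holds for complex vectors, so the explicit classifier applies with $w=\sum_ja_jy_j\Phi(x_j)$. The orthogonality and reality conditions that Ref.~\cite{chc} imposes on the feature map are not needed.

The test stage does not even require a classical description of $\ket{\Phi(x)}$. Each $U_\sigma$ has a quantum circuit of size $\operatorname{poly}(n,\log(1/\epsilon))$, using work qubits that are returned to zero. Given a controlled preparation of the feature state, draw $\sigma$ and prepare
\[
\frac1{\sqrt2}\Big(\ket0\,|A|^{-1/2}\sum_c\ket c_A\ket c_B+\ket1\,U_\sigma\ket{\Phi(x)}\Big).
\]
Measuring and discarding $A$, while keeping $\sigma$, produces the ensemble (\ref{eq:state}). A feature state can thus be compressed efficiently to about half its qubits and classified later against any training set. This reduces the memory held between the stages. It does not narrow the feature circuit itself, and the model stage need not be efficient in $n$.

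\section{Entanglement and resource analysis}
\label{sec:resource}

Reference~\cite{chc} observed numerically that the CHC carries less entanglement than the HTC, and suggested that coherence is important to both. For the halving of the width, the necessary resources can be identified analytically.

We begin with mixedness. Suppose that every $\rho_x$ is pure, as in the HTC and the CHC, and that the classifier gets the sign right. The $N$ functions $\psi\mapsto\bra\psi O_{e_i}\ket\psi$ are quadratic polynomials in $v=2^{q+1}$ real variables. The test points $x\in\{\pm1/\sqrt N\}^N$ realize all $2^N$ of their sign patterns. By Warren's theorem~\cite{warren}, $N\ge v$ quadratic polynomials in $v$ variables have at most $(8eN/v)^v$ patterns of nonzero signs. This is less than $2^N$ when $N\ge8v$. Hence $N<2^{q+4}$. This explains why the earlier pure-state circuits could shorten the data register by only a constant number of qubits.

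Coherence is needed too. If all $\rho_x$ are diagonal in a common basis, the independent matrices $Y_i$ of Sec.~\ref{sec:smallest} lie in a space of dimension $2^q-1$. Hence $N\le2^q-1$.

For entanglement and gate counts we combine a packing argument, as in Ref.~\cite{winter}, with Maurey's sampling method~\cite{pisier}. Consider a classifier with visibility $\gamma$. Suppose that every sampled circuit has at most $G_1$ two-qubit gates in the test stage and at most $G_2$ in the model stage, with $G_1,G_2\ge q$.

By Hoeffding's inequality, a vector in $\{\pm1/\sqrt N\}^N$ has inner product above $1/2$ with at most a fraction $e^{-N/8}$ of that set. A greedy choice therefore gives a set $\mathcal X$ of at least $e^{N/8}$ unit vectors with pairwise inner products at most $1/2$. For distinct $x,x'\in\mathcal X$,
\begin{equation}
\label{eq:separated}
\|\rho_x-\rho_{x'}\|_1\ge\gamma,\qquad\|O_x-O_{x'}\|_\infty\ge\gamma .
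\end{equation}
The first inequality follows from Eq.~(\ref{eq:visibility}) with $w=(x-x')/\|x-x'\|$, because $\|x-x'\|\ge1$. For the second, maximizing over test points gives $\|O_x-O_{x'}\|_\infty\ge\|g_xx-g_{x'}x'\|$. The square of the right-hand side is at least $g_x^2+g_{x'}^2-g_xg_{x'}\ge\gamma^2$.

A circuit of $G\ge q$ gates is approximated within $\gamma/10$ in operator norm by replacing each gate with an element of a $\gamma/(10G)$-net of $U(4)$. Counting gates and their positions, the resulting circuits form a set $\mathcal N$ with $\ln|\mathcal N|=O(G\log(2G/\gamma))$. The replacement changes a prepared state by at most $\gamma/5$ in trace norm, and a measured observable by at most $\gamma/5$ in operator norm.

Now sample $J$ circuits independently from the stage in question and average. For the test stage, the mean squared Frobenius error of the average state is at most $1/J$. Its mean trace-norm error is then at most $\sqrt{2^q/J}$, so some sample of size $J=\lceil25\cdot2^q/\gamma^2\rceil$ is within $\gamma/5$ of $\rho_x$. For the model stage, the matrix Hoeffding inequality~\cite{tropp} bounds the probability of an operator-norm error above $\gamma/5$ by $2^{q+1}e^{-\Omega(J\gamma^2)}$. Some sample of size $J=O(q/\gamma^2)$ is thus within $\gamma/5$ of $O_x$.

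In either case, the operator belonging to $x\in\mathcal X$ lies within $2\gamma/5$ of one of at most $|\mathcal N|^J$ fixed operators. By Eq.~(\ref{eq:separated}), distinct elements of $\mathcal X$ receive distinct operators. Therefore $N/8\le J\ln|\mathcal N|$, which gives
\begin{align}
N&=O\big(\gamma^{-2}\,2^q\,G_1\log(2G_1/\gamma)\big),\label{eq:g1}\\
N&=O\big(\gamma^{-2}\,q\,G_2\log(2G_2/\gamma)\big).\label{eq:g2}
\end{align}
A fully separable state is a mixture of product states, each prepared with $q$ gates. For such states Eq.~(\ref{eq:g1}) holds with $G_1=q$.

\begin{result}
\label{res:resources}
Consider a single-pass classifier with constant visibility. If its test states are pure, then $q>\log N-4$. If they commute, then $q\ge\log(N+1)$. If they are fully separable, then $q\ge\log N-O(\log\log N)$. If $q=\frac12\log N+O(1)$, the test stage needs $\Omega(\sqrt N/\log N)$ gates and the model stage needs $\Omega(N/\log^2N)$ gates.
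\end{result}

Both gate counts of Result~\ref{res:main} are thus optimal up to logarithmic factors. Although lower entanglement accompanied the step from the HTC to the CHC, a classifier of half the width cannot do without it.

\section{Conclusion}
\label{sec:conclusion}

The score of the compact Hadamard classifier can be measured without bias on about half as many qubits, with a shot overhead that is at most eight and can be brought arbitrarily close to one. Among single-pass classifiers, the width $\lceil\frac12\log(N+1)\rceil+1$ is within one qubit of the minimum, and it equals the minimum for infinitely many $N$. A deterministic encoding achieves the same leading term.

These statements concern circuit size. For classically given vectors, the score can be computed directly in $O(N)$ time, and we claim no speed-up over that. Compared with the CHC, our method needs more classical work, namely a semidefinite program for each training set and a linear transformation of each test point. The explicit encoding saves qubits only for very large $N$, so the random encoding is the relevant one at the sizes in Table~\ref{tab:width}. We have not analyzed hardware noise.

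Several questions remain open. We do not know whether visibility exactly one, for all training sets including those with $\|w\|=1$, is possible at width $(\frac12+o(1))\log N$. It would also be useful to have an explicit encoding whose overhead is a constant number of qubits. Finally, Eq.~(\ref{eq:g2}) concerns arbitrary training sets, and structured feature maps may allow a much cheaper model stage.

\section*{Data availability}
All results are analytical. No data were generated or analyzed.

\begin{thebibliography}{99}

\bibitem{preskill} J.~Preskill, Quantum computing in the NISQ era and beyond, Quantum \textbf{2}, 79 (2018).

\bibitem{havlicek} V.~Havl\'{\i}\v{c}ek \emph{et al.}, Supervised learning with quantum-enhanced feature spaces, Nature \textbf{567}, 209 (2019).

\bibitem{killoran} M.~Schuld and N.~Killoran, Quantum machine learning in feature Hilbert spaces, Phys. Rev. Lett. \textbf{122}, 040504 (2019).

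\bibitem{htc} M.~Schuld, M.~Fingerhuth, and F.~Petruccione, Implementing a distance-based classifier with a quantum interference circuit, EPL \textbf{119}, 60002 (2017).

\bibitem{tailored} C.~Blank, D.~K. Park, J.-K.~K. Rhee, and F.~Petruccione, Quantum classifier with tailored quantum kernel, npj Quantum Inf. \textbf{6}, 41 (2020).

\bibitem{chc} C.~Blank, A.~J. da~Silva, L.~P. de~Albuquerque, F.~Petruccione, and D.~K. Park, Compact quantum kernel-based binary classifier, arXiv:2202.02151.

\bibitem{mitsuda} N.~Mitsuda \emph{et al.}, Approximate complex amplitude encoding algorithm and its application to data classification problems, arXiv:2211.13039.

\bibitem{leepark} J.~Lee and D.~K. Park, Quadratic speed-ups in quantum kernelized binary classification, arXiv:2403.17453.

\bibitem{centroid} N.~M. de~Oliveira, D.~K. Park, I.~F. Araujo, and A.~J. da~Silva, Quantum variational distance-based centroid classifier, Neurocomputing \textbf{576}, 127356 (2024).

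\bibitem{iwama} K.~Iwama, H.~Nishimura, R.~Raymond, and S.~Yamashita, Unbounded-error one-way classical and quantum communication complexity, arXiv:0706.3265.

\bibitem{winter} A.~Winter, Quantum and classical message identification via quantum channels, arXiv:quant-ph/0401060.

\bibitem{lalonde} O.~Lalonde, N.~S. Mande, and R.~de~Wolf, Tight bounds for the randomized and quantum communication complexities of equality with small error, arXiv:2107.11806.

\bibitem{flm} T.~Figiel, J.~Lindenstrauss, and V.~D. Milman, The dimension of almost spherical sections of convex bodies, Acta Math. \textbf{139}, 53 (1977).

\bibitem{szarek} S.~Szarek and N.~Tomczak-Jaegermann, On nearly Euclidean decomposition for some classes of Banach spaces, Compositio Math. \textbf{40}, 367 (1980).

\bibitem{hlw} P.~Hayden, D.~W. Leung, and A.~Winter, Aspects of generic entanglement, Commun. Math. Phys. \textbf{265}, 95 (2006).

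\bibitem{lyubarskii} Y.~Lyubarskii and R.~Vershynin, Uncertainty principles and vector quantization, IEEE Trans. Inf. Theory \textbf{56}, 3491 (2010).

\bibitem{bfss} M.~Berta, O.~Fawzi, V.~B. Scholz, and O.~Szehr, Variations on classical and quantum extractors, arXiv:1402.3279.

\bibitem{brannan} M.~Brannan and B.~Collins, Highly entangled, non-random subspaces of tensor products from quantum groups, Commun. Math. Phys. \textbf{358}, 1007 (2018).

\bibitem{derksen} H.~Derksen and B.~Lovitz, Constructive counterexamples to the additivity of minimum output R\'enyi entropy of quantum channels for all $p>1$, arXiv:2510.07547.

\bibitem{indyk} P.~Indyk, Uncertainty principles, extractors, and explicit embeddings of $\ell_2$ into $\ell_1$, in \emph{Proc. 39th ACM STOC} (2007).

\bibitem{fhs} O.~Fawzi, P.~Hayden, and P.~Sen, From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking, arXiv:1010.3007.

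\bibitem{regev} O.~Regev and B.~Toner, Simulating quantum correlations with finite communication, SIAM J. Comput. \textbf{39}, 1562 (2009).

\bibitem{gordon} Y.~Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\R^n$, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{1317} (Springer, 1988), p.~84.

\bibitem{chandrasekaran} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky, The convex geometry of linear inverse problems, Found. Comput. Math. \textbf{12}, 805 (2012).

\bibitem{iten} R.~Iten, R.~Colbeck, I.~Kukuljan, J.~Home, and M.~Christandl, Quantum circuits for isometries, Phys. Rev. A \textbf{93}, 032318 (2016).

\bibitem{pad} A.~Ambainis, M.~Mosca, A.~Tapp, and R.~de~Wolf, Private quantum channels, in \emph{Proc. 41st IEEE FOCS} (2000).

\bibitem{memory} M.~Berta, M.~Christandl, R.~Colbeck, J.~M. Renes, and R.~Renner, The uncertainty principle in the presence of quantum memory, Nat. Phys. \textbf{6}, 659 (2010).

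\bibitem{wootters} W.~K. Wootters and B.~D. Fields, Optimal state-determination by mutually unbiased measurements, Ann. Phys. \textbf{191}, 363 (1989).

\bibitem{dpvr} A.~De, C.~Portmann, T.~Vidick, and R.~Renner, Trevisan's extractor in the presence of quantum side information, SIAM J. Comput. \textbf{41}, 915 (2012), arXiv:0912.5514.

\bibitem{warren} H.~E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. \textbf{133}, 167 (1968).

\bibitem{pisier} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique (1980--81).

\bibitem{tropp} J.~A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. \textbf{12}, 389 (2012).

\end{thebibliography}

\end{document}
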